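\documentclass{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Dynamical Symmetry Breaking, the Conformal Anomaly, and the Induced Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cosmological constant $\Lambda$ that dynamical symmetry breaking induces in four-dimensional conformal gravity when the conformal anomaly is retained. The matter is any unitary, stable conformal theory with a fermion bilinear of dimension two. The order parameter and the metric are treated as mean fields, and no expansion is made in the curvature or the gauge couplings. In every state, $\Lambda$ equals a fixed quadratic function of the curvature. Expanding flat universes must accelerate and have a bounded Hubble rate, and closed universes cannot collapse. There is a unique de Sitter solution, and it has no growing isotropic mode. Using the second law of thermodynamics we show, without linearizing, that a broad class of flat solutions become locally de Sitter. The same relation forbids weak curvature when $\Lambda$ is large, so the observed hierarchy of scales remains unexplained.
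\end{abstract}

\maketitle

\section{THE NEED FOR THE CONFORMAL ANOMALY}

The conformal anomaly is usually counted against any attempt to control the cosmological constant by conformal symmetry. The attempt that concerns us is that of Mannheim \cite{M2008}. In it all masses come from fermion condensates, and gravity has the action $I_W=-\alpha_g\int d^4x(-g)^{1/2}C^2$, where $C^2$ is the square of the Weyl tensor. The field equations are
\begin{equation}
4\alpha_gW^{\mu\nu}=T^{\mu\nu},
\label{field}
\end{equation}
where $W^{\mu\nu}$ is traceless and is zero in any Robertson-Walker (RW) geometry. In the mean-field approximation to a four-fermion theory in two flat dimensions, Mannheim found that tracelessness ties the induced $\Lambda$ to the energy density $\rho_m$ and pressure $p_m$ of the fermions, zero-point terms included. He proposed that this persists in four curved dimensions, that graviton fluctuations cancel the combination $\rho_m+p_m$ which the trace leaves free, and that a large $\Lambda$ then produces only weak curvature. Anomalies and cosmological predictions were left open. His later work \cite{Mlater} carries the cancellation over to four dimensions in an expansion about flat spacetime. It avoids the anomaly by leaving the matter unregulated and letting it fix the normalization of the graviton commutators. In his accelerating classical cosmology \cite{M2001} the order parameter is a constant that is supplied as input.

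Several neighboring problems have been studied. Four-fermion condensates have been computed on a fixed de Sitter background and in a derivative expansion \cite{NJL}. The anomaly is known to give dynamics to the conformal factor \cite{AM}, and in Einstein gravity it can produce de Sitter and bouncing solutions \cite{Star}. Einhorn and Jones \cite{EJ} found in perturbation theory that a de Sitter vacuum of scale invariant gravity requires an on-shell $\beta$ function to vanish, which is the closest precedent for our trace condition. Constant-curvature solutions are known for holographic matter \cite{GKNW}, and isotropic stability has been shown perturbatively for free fields \cite{PRV}. The nonlinear no-hair theorems closest to ours assume either a positive cosmological constant together with energy conditions \cite{Wald}, or a generalized entropy that rises to a finite maximum \cite{CCD}.

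Here we renormalize the matter in the conventional way, and find that the anomaly itself supplies the term that balances the condensate. This fixes both $\Lambda$ and $\rho_m+p_m$ in four curved dimensions, for interacting matter in time-dependent states. It also leads to bounds on the cosmology, and to a no-hair theorem in which the existence of the horizon is derived. To our knowledge these results are new.

We adopt the hypothesis of \cite{M2008,M1974} that the gauge theory is at a fixed point at which $O=\bar\psi\psi$ has dimension two, so that a four-fermion coupling $\lambda$ is dimensionless. With signature $(-+++)$ and an auxiliary field $\sigma$ of dimension two, the action is
\begin{equation}
I=I_W+I_{\rm CFT}-\int d^4x(-g)^{1/2}\left[\sigma O+\frac{\sigma^2}{2\lambda}\right].
\label{action}
\end{equation}
We make three assumptions. Firstly, $I_{\rm CFT}$ is a unitary, parity invariant conformal theory in which $O$ is a scalar primary that is odd under a discrete chiral symmetry. It may contain any other massless fields. Secondly, the theory is stable at constant $\sigma$. By this we mean that it has a ground state in flat space, a ground state on $S^3$ whose energy density tends to the flat value at large radius, and a partition function on $S^4$ that is smooth in $\sigma$. Thirdly, $\sigma$ and $g_{\mu\nu}$ are c-numbers, and $T^{\mu\nu}$ in (\ref{field}) is an expectation value. This is the mean-field approximation, the leading order when the number of fields is large and $\alpha_g$ is scaled with it \cite{Tomb}. The interactions within $I_{\rm CFT}$ are treated exactly. We renormalize covariantly and keep as much conformal invariance as we can. Thus we add no dimensionful term, and we remove the one part of the anomaly that a local counterterm can remove, namely $\nabla^\mu\nabla_\mu R^\alpha{}_\alpha$.

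\section{IMPLICATIONS OF THE ANOMALOUS TRACE CONDITION}

Let $\Gamma[g,\sigma]$ be the effective action of the conformal theory in the presence of the source $\sigma$, and let $T_\Gamma^{\mu\nu}=2(-g)^{-1/2}\delta\Gamma/\delta g_{\mu\nu}$. The Ward identity for $\delta g_{\mu\nu}=2\omega g_{\mu\nu}$, $\delta\sigma=-2\omega\sigma$ is \cite{anomaly}
\begin{equation}
g_{\mu\nu}T_\Gamma^{\mu\nu}+2\sigma\langle O\rangle=\frac b2\sigma^2+\frac{cC^2-aE_4}{16\pi^2},
\label{ward}
\end{equation}
where $E_4$ is the Gauss-Bonnet density. The chiral symmetry excludes terms linear in $\sigma$ from the right-hand side, and since $\sigma^2$ already has dimension four it can multiply only the unit operator. The anomaly is therefore a c-number, and (\ref{ward}) holds in every state. Unitarity gives $a>0$ \cite{HM}.

To identify $b$, we apply (\ref{ward}) to the flat ground state at constant $\sigma$. If its energy density is $\epsilon_0(\sigma)$, then $\langle O\rangle=d\epsilon_0/d\sigma$ and $-4\epsilon_0+2\sigma\,d\epsilon_0/d\sigma=b\sigma^2/2$. Hence $\epsilon_0=(b/4)\sigma^2[\ln(|\sigma|/\mu^2)+{\rm const}]$, where $\mu$ is the renormalization scale. If the Euclidean two-point function of $O$ is $C_O/r^4$, second-order perturbation theory gives $\epsilon_0=-(\sigma^2/2)\int2\pi^2C_O\,dr/r$, cut off at $r\sim1/\mu$. Comparing the coefficients of $\ln\mu$ we obtain $b=2\pi^2C_O$, which is positive too.

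For the theory to be independent of $\mu$ we need $1/\lambda=b\ln(\mu/M)$, with $M$ a dynamically generated scale \cite{GN}. The flat effective potential $\epsilon_0+\sigma^2/2\lambda$ is then a double well of the type found in \cite{M1974},
\begin{equation}
V(\sigma)=\frac b8\sigma^2\left[\ln\frac{\sigma^2}{\sigma_0^2}-1\right],\qquad \Lambda_0\equiv V(\pm\sigma_0)=-\frac b8\sigma_0^2,
\label{V}
\end{equation}
where $\sigma_0$ is a fixed multiple of $M^2$.

We now allow any geometry and any state. Variation of $\sigma$ gives the gap equation $\langle O\rangle=-\sigma/\lambda$, and the full source of gravity is $T^{\mu\nu}=T_\Gamma^{\mu\nu}-g^{\mu\nu}\sigma^2/2\lambda$. In its trace the terms $-2\sigma\langle O\rangle$ and $-2\sigma^2/\lambda$ cancel, which is the four-dimensional counterpart of the cancellation in \cite{M2008}. What remains is
\begin{equation}
T^\mu{}_\mu=-4\Lambda+\frac{cC^2-aE_4}{16\pi^2},\qquad \Lambda\equiv-\frac b8\sigma^2 .
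\label{trace}
\end{equation}
We call $\Lambda$ the induced cosmological term. It is independent of $\mu$, it accounts for the whole contribution of the condensate to the trace, and in the flat self-consistent vacuum it equals the vacuum energy density $\Lambda_0$. Since $W^{\mu\nu}$ is traceless, we conclude that \emph{at every point of every solution of (\ref{field}), whatever the state of the matter,}
\begin{equation}
\Lambda=\frac{cC^2-aE_4}{64\pi^2}\le0 .
\label{law}
\end{equation}

The induced term is thus canceled in the trace by the response of the zero-point fluctuations to curvature, with no parameter being adjusted. As a check on the coefficients we may take $N$ free conformal scalars with $O=\chi_i\chi_i/2$ and $\sigma=m^2>0$, for which $b=N/16\pi^2$ and $a=N/360$. In de Sitter space $E_4=24H^4$, and (\ref{law}) gives $m^4=2H^4/15$. This is the zero of the standard heat kernel coefficient $m^4/2-H^4/15$, as it should be.

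Equation (\ref{law}) also decides the question of weak gravity within our assumptions. Flat spacetime is not a solution once the symmetry is broken, and wherever $\Lambda$ is large some curvature invariant must be large. Using several condensates does not help, since $b\sigma^2$ is then replaced by a positive quadratic form.

\section{IMPLICATIONS OF THE VANISHING OF THE ENERGY DENSITY}

To go beyond the trace we take a RW geometry with scale factor $R(t)$, spatial curvature $k$ and Hubble rate $H=\dot R/R$, and any homogeneous and isotropic state. Here $C^2=0$ and $E_4=24(H^2+k/R^2)\ddot R/R$, so that (\ref{law}) reads
\begin{equation}
\Lambda=-A\left(H^2+\frac k{R^2}\right)\frac{\ddot R}R,\qquad A\equiv\frac{3a}{8\pi^2}.
\label{rw}
\end{equation}
For $k=0$ this is $\Lambda=AqH^4$, where $q=-R\ddot R/\dot R^2$ is the deceleration parameter.

We obtain the energy density by integrating (\ref{ward}). Let $g_{\mu\nu}=e^{2\omega}\bar g_{\mu\nu}$ and $\sigma=e^{-2\omega}\bar\sigma$, and let $\bar O$ be the expectation value of $O$ in the barred background. Because $(-g)^{1/2}\sigma^2$ does not change under the rescaling, we have
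\begin{equation}
\Gamma[g,\sigma]=\Gamma[\bar g,\bar\sigma]+\frac b2\int d^4x(-\bar g)^{1/2}\omega\bar\sigma^2+\Gamma_{\rm WZ}[\bar g,\omega],\qquad e^{2\omega}\langle O\rangle=\bar O-b\omega\bar\sigma .
\label{weyl}
\end{equation}
Here $\Gamma_{\rm WZ}$ is a local functional that depends neither on $\sigma$ nor on the state. From now on we renormalize at $\mu=M$ and use units in which $M=1$. Then $1/\lambda=0$, $\epsilon_0=V$, and the gap equation is $\langle O\rangle=0$, with $\sigma$ serving as the order parameter.

We choose $\omega=\ln R$, so that $\bar g_{\mu\nu}$ is static with conformal time $\eta$, and we write $s(\eta)=R^2\sigma$ for $\bar\sigma$. Let $\bar\epsilon$ be the energy density in the static space, measured from that of the $s=0$ conformal vacuum. In the RW geometry this vacuum has energy density $A(H^2+k/R^2)^2$ in our scheme \cite{BC}, a value that includes the whole contribution of $\Gamma_{\rm WZ}$. The middle term in (\ref{weyl}) acts as a potential $-(b/2)s^2\ln R$. The gap equation and the condition $T^{00}=0$ thus become
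\begin{equation}
\bar O=bs\ln R,\qquad \bar\epsilon-\frac b2s^2\ln R+A(\dot R^2+k)^2=0 .
\label{energy}
\end{equation}
If we write $T^{\mu\nu}$ as its conformal vacuum value plus $(\rho_m+p_m)(U^\mu U^\nu+g^{\mu\nu}/4)-\Lambda g^{\mu\nu}$, then $T^{00}=0$ and (\ref{rw}) give
\begin{equation}
\rho_m+p_m=\frac{4A}3\left(H^2+\frac k{R^2}\right)\left(\dot H-\frac k{R^2}\right).
\label{fluid}
\end{equation}
The combination that the trace leaves free is therefore fixed by the geometry as well.

Although $\bar\epsilon$ depends on the whole history of the matter, it has a simple lower bound. No counterterm contains a derivative of $s$, so the Hamiltonian at time $\eta$ is that of the theory with constant source $s(\eta)$. Consequently $\bar\epsilon$ cannot lie below the ground state energy density for that source. For $k=0$ this says $\bar\epsilon\ge V(s)$. Since (\ref{V}) gives $V(s)-(b/2)s^2\ln R=R^4V(\sigma)$, from (\ref{energy}) we obtain
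\begin{equation}
AH^4\le-V(\sigma)=|\Lambda|\left[1+\ln\frac{\Lambda_0}\Lambda\right]\le|\Lambda_0| .
\label{bound}
\end{equation}
Combining this with $\Lambda=AqH^4$, we see that \emph{in any spatially flat solution, at any time at which $H\neq0$,}
\begin{equation}
|H|\le H_{\max}\equiv\left(\frac{|\Lambda_0|}A\right)^{1/4},\qquad 0<\sigma^2<e\sigma_0^2,\qquad q\le-\frac1{1+\ln(\Lambda_0/\Lambda)}<0 .
\label{flat}
\end{equation}
A flat universe can expand only if the symmetry is broken, and it then accelerates regardless of which excitations are present. Its scale factor cannot reach zero or infinity in a finite proper time. (The bounds do not control $\dot H$ at a zero of $H$.)

For $k=1$, let $V_1(s)$ be the ground state value of $\bar\epsilon$ on the unit $S^3$. The ratio $V_1(s)/s^2$ is continuous, and it is finite at $s=0$ because $V_1$ is even and the vacuum on $S^3$ is gapped. At large $|s|$ it differs from $(b/4)\ln|s|$ by a bounded amount, since by (\ref{weyl}) this limit is the large-radius limit. Hence there is a constant $M_1$ such that $V_1(s)\ge(b/4)s^2\ln[(1+|s|)/M_1^2]$ for all $s$. Equation (\ref{energy}) then gives
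\begin{equation}
A\left(H^2+\frac1{R^2}\right)^2\le\frac b4\sigma^2\ln\frac{M_1^2}{R^{-2}+|\sigma|}\le4|\Lambda|\ln(M_1R).
\label{closed}
\end{equation}
The left-hand side is positive, so $\sigma\ne0$ and $R^{-2}+|\sigma|<M_1^2$. The middle expression is then bounded above, and so is $|H|$. Using (\ref{rw}) we find
\begin{equation}
\frac1{4R\ln(M_1R)}\le\ddot R\le\frac{|\Lambda|R^3}A .
\end{equation}
The upper bound keeps the curvature finite on any bounded time interval. The lower bound makes $R$ strictly convex and prevents it from staying bounded on a half-line. Thus \emph{a closed universe is always in the broken phase, has $R>1/M_1$, and meets no curvature singularity at finite time. If it exists for all $t$ it bounces exactly once.}

\section{THE SELF-CONSISTENT DE SITTER SOLUTION}

For the rest of the paper we set $k=0$. It is convenient to refer the geometry to a de Sitter space of unit radius. We pick any $\eta_f$, and for $\eta<\eta_f$ we define
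\begin{equation}
L=\eta_f-\eta=e^{-\tau},\qquad d\hat s^2=\frac{-d\eta^2+d{\bf x}^2}{L^2},\qquad e^\phi=RL,\qquad u=sL^2,\qquad y=\dot RL=1+\phi_\tau ,
\label{frame}
\end{equation}
where a subscript $\tau$ denotes a derivative. The physical metric is $e^{2\phi}\hat g_{\mu\nu}$, and $u$ is the source in the hatted background. By (\ref{weyl}) the expectation value of $O$ in that background is
\begin{equation}
\hat O=L^2(\bar O+bs\ln L).
\label{Ohat}
\end{equation}
Since $y+y_\tau=L^2R\ddot R$, the gap equation and (\ref{rw}) take the form
\begin{equation}
\hat O=bu\phi,\qquad y^2(y+y_\tau)=\frac{u^2}{u_*^2},\qquad u_*\equiv\left(\frac{8A}b\right)^{1/2}.
\label{system}
\end{equation}

Let $f(u)$ be the value of $\hat O$ for constant $u$ in the Euclidean vacuum, the de Sitter invariant state defined by the unit $S^4$. It is odd in $u$. A de Sitter solution in this state has, for a suitable $\eta_f$, constant $u$, $y=1$ and $\phi=-\ln H$. The second equation in (\ref{system}) fixes $u$ and the first then fixes $\phi$. As $T^{\mu\nu}$ is proportional to $g^{\mu\nu}$, nothing further is needed for $T^{\mu\nu}=0$. On restoring $M$ we find that \emph{up to the sign of $\sigma$ there is exactly one de Sitter solution in the Euclidean vacuum, namely}
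\begin{equation}
H_*=M\exp\left[-\frac{f(u_*)}{bu_*}\right],\qquad \sigma=\pm u_*H_*^2,\qquad \Lambda=-\frac{3a}{8\pi^2}H_*^4 .
\label{dS}
\end{equation}
The unknown function $f$ affects only the ratio $H_*/M$.

To test the stability of this solution we look for homogeneous modes $\delta\phi,\delta u\propto e^{\ell\tau}$ with ${\rm Re}\,\ell>0$. On such modes $-\hat\nabla^\mu\hat\nabla_\mu$ equals $z=\ell(\ell+3)$. We assume the de Sitter K\"all\'en-Lehmann representation \cite{KL} in the form appropriate to correlators that decay at large separation. It expresses the connected two-point function of $O$ as a superposition of free ones with $m^2>0$, with a positive measure $d\varrho(m^2)$. The retarded response is then $\delta\hat O=\Pi(z)\delta u$, where $\Pi(z)$ is $-\int d\varrho/(m^2+z)$ with one subtraction, since the divergence is logarithmic.

The subtraction constant is fixed by covariance. An infinitesimal rescaling of $\hat g_{\mu\nu}$ with $\omega\propto e^\tau$, for which $z=4$, is just a shift of $\eta_f$, and so gives another unit de Sitter space. By (\ref{weyl}), the constant source $u_*$ on the new space corresponds to $\delta u=2\omega u_*$ and $\delta\hat O=2\omega f(u_*)+b\omega u_*$ on the old one. With $\phi_*=f(u_*)/bu_*$ this gives $\Pi(4)=b\phi_*+b/2$, and therefore
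\begin{equation}
\Pi(z)-b\phi_*=\frac b2+(z-4)\int\frac{d\varrho(m^2)}{(m^2+4)(m^2+z)} .
\end{equation}
The linearized form of (\ref{system}) is $(\Pi-b\phi_*)\delta u=bu_*\delta\phi$ and $z\,\delta\phi=2\delta u/u_*$. A nonzero mode thus requires $z(\Pi-b\phi_*)=2b$, which factorizes as
\begin{equation}
z(z-4)\left[\frac b{2z}+\int\frac{d\varrho(m^2)}{(m^2+4)(m^2+z)}\right]=0 .
\end{equation}
When ${\rm Re}\,\ell>0$, $z$ is either positive or not real. If it is positive the bracket is positive. If it is not real, every term in the bracket has an imaginary part of sign opposite to that of ${\rm Im}\,z$. The only root is therefore $z=4$, or $\ell=1$, and this mode is the coordinate shift just described. Hence \emph{the de Sitter solution has no growing homogeneous and isotropic mode.}

\section{IMPLICATIONS OF THE SECOND LAW}

We turn now to solutions that may start far from de Sitter space. Consider a flat solution that begins at $\eta=0$ with $R=R_0$, $s=s_0$ and $\dot R=\dot R_0>0$, and that exists for all later proper time. We suppose that its initial matter state can be prepared from the $s=0$ vacuum of flat space by a homogeneous source $s(\eta)$ acting during a finite interval $\eta_1\le\eta\le0$. This source is smooth, but may have any size and profile, and it need not obey the gap equation before $\eta=0$. Any such preparation that ends with $s_0\bar O/2>\bar\epsilon$ provides initial data, since (\ref{energy}) then determines $R_0$ and $\dot R_0$. (In the ground state $s_0\bar O/2-\bar\epsilon=bs_0^2/8$.) By (\ref{flat}), $\dot R$ increases, and so $R\to\infty$.

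We first derive an inequality for the work done by the source. Fix a time $\eta>0$ and any $\eta_f>\eta$. Before $\eta_1$ the matter is in the conformal vacuum. In the static patch $|{\bf x}|<L$ of $\hat g_{\mu\nu}$ this state is thermal at temperature $1/2\pi$ with respect to the Killing vector $\xi=L\partial_\eta-{\bf x}\cdot\partial_{\bf x}$ \cite{GH}. When a thermal system is driven unitarily, the work done on it is at least the change in its equilibrium free energy. This form of the second law (cf.\ \cite{PW}) holds because the difference is the temperature times the relative entropy of the final state with respect to the final Gibbs state.

We apply it with $u$ held constant after the time $\eta$, which by causality does not alter $\hat O$ at earlier times. Since $\xi^\mu\partial_\mu\tau=1$, and a surface of constant $\tau$ within the patch has volume $4\pi/3$, the work is $(4\pi/3)\int\hat O\,du$. At late static times the source has its final value everywhere except in a shell at the horizon. On $S^4$ this shell is a tube whose volume shrinks to zero, and since $u$ is bounded and $O$ is relevant, the tube drops out of the free energy. The volume of $S^4$ is $8\pi^2/3$, so the change in free energy is $(1/2\pi)(8\pi^2/3)w(u)$, where $w(u)=\int_0^uf(u')du'$. The factors of $4\pi/3$ cancel, to leave
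\begin{equation}
\int_{\eta_1}^\eta\hat O\,\frac{du}{d\eta'}\,d\eta'\ge w(u(\eta)).
\label{work}
\end{equation}

For $\eta>0$ the work can be expressed in terms of the geometry. We define
\begin{equation}
F=\frac b2(u_*^2-u^2)\phi+A\left(y^4-\frac43y^3\right).
\end{equation}
Using $\phi_\tau=y-1$, $bu_*^2/2=4A$ and both equations in (\ref{system}), we find
\begin{equation}
F_\tau=-\hat Ou_\tau+4A(y-1)(1-y^3-y^2y_\tau)+4A(y-1)y^2y_\tau=-\hat Ou_\tau-4A(y-1)(y^3-1).
\end{equation}
Inserting this in (\ref{work}) gives
\begin{equation}
F(\eta)+w(u(\eta))+4AJ\le B(\eta_f),\qquad J\equiv\int_0^\eta(y-1)(y^3-1)\frac{d\eta'}{L},\qquad B\equiv F(0)+\int_{\eta_1}^0\hat O\,\frac{du}{d\eta'}\,d\eta' .
\label{master}
\end{equation}
The integrand of $J$ is positive except at the de Sitter value $y=1$, where it vanishes. The function $B$ depends only on the preparation, and is continuous for $\eta_f>0$.

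We need the growth of $B$ at large $\eta_f$. Energy balance in flat space gives $\int_{\eta_1}^0\bar O\,ds=\bar\epsilon(0)$. From (\ref{frame}) and (\ref{Ohat}) we then have, up to terms of order $\eta_f^3\ln\eta_f$,
\begin{equation}
\int_{\eta_1}^0\hat O\,du=\eta_f^4\left[\bar\epsilon(0)+\frac b2s_0^2\ln\eta_f\right],\qquad F(0)=\eta_f^4\left[A\dot R_0^4-\frac b2s_0^2\ln(R_0\eta_f)\right].
\end{equation}
By the condition $T^{00}=0$ in (\ref{energy}) these two expressions sum to zero. Hence $B$ grows no faster than $\eta_f^3\ln\eta_f$.

Since (\ref{master}) holds for every $\eta_f>\eta$, we may choose $\eta_f$ separately for each $\eta$. We first take $\eta_f-\eta$ to be the smaller of $1$ and $(u_*/2|s(\eta)|)^{1/2}$. At the time $\eta$ we then have
\begin{equation}
|u|\le\frac{u_*}2,\qquad \phi=\min\left(\ln R,\ \frac12\ln\frac{u_*}{2|\sigma|}\right).
\label{choice}
\end{equation}
This $\phi$ is bounded below, because $R\ge R_0$ and $\sigma^2<e\sigma_0^2$. Its coefficient in $F$ lies between $3A$ and $4A$, while $y^4-4y^3/3\ge-1/3$ and $w(u)$ is bounded. Thus (\ref{master}) implies
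\begin{equation}
3A\phi+4AJ\le B(\eta_f)+{\rm const},
\label{key}
\end{equation}
with a constant that does not depend on $\eta$.

Suppose that $\eta$ could become arbitrarily large. On the interval $0\le\eta'\le\eta/2$ we have $L\ge\eta/2$ and $y\ge\dot R_0L$. For large $\eta$ this makes $y\ge2$, so that $(y-1)(y^3-1)\ge y^4/4$ and $J\ge\dot R_0^4\eta^4/64$. But $\eta_f\le\eta+1$, so the right-hand side of (\ref{key}) grows no faster than $\eta^3\ln\eta$, which is a contradiction. The conformal time therefore has a finite limit $\eta_\infty$, that is, there is an event horizon.

At late times our $\eta_f$ now lies in the compact interval $[\eta_\infty/2,\eta_\infty+1]$, on which $B$ is bounded. Then (\ref{key}) bounds $\phi$ from above. Since $R\to\infty$, (\ref{choice}) shows that $|\sigma|$, and hence $|\Lambda|$, stays above a positive constant. Equation (\ref{rw}) can be written as $A\,d(R^4H^4)/dR=4R^3|\Lambda|$, and on integrating it we see that $H$ too stays above some $H_{\min}>0$.

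Finally we use (\ref{master}) again, this time with $\eta_f=\eta_\infty$. Then $e^\phi=R\int_R^\infty dR'/(R'^2H)$ is the radius of the event horizon, and it lies between $1/H_{\max}$ and $1/H_{\min}$. It follows that $u=\sigma e^{2\phi}$ is bounded, and that $y=He^\phi$ is bounded above and away from zero. Hence $F$ and $w$ are bounded, and $J=\int(y-1)(y^3-1)d\tau$ converges as $\tau\to\infty$. By (\ref{system}) $y_\tau$ is bounded, so the integrand is uniformly continuous and must tend to zero. Thus $y\to1$ and $\phi_\tau\to0$. Because $\ln H=\ln y-\phi$ and $dt=e^\phi d\tau$, the change in $\ln H$ over any fixed interval of proper time tends to zero, and this change equals $-\int(1+q)\,d\ln R$.

We have thus shown the following. \emph{Every expanding flat solution that exists for all future time, and whose initial state can be prepared as above, has an event horizon, and its $H$ and $|\sigma|$ stay between positive constants. For each fixed $T$, $H(t+T)/H(t)\to1$ as $t\to\infty$. The average of $q=\Lambda/AH^4$ over any fixed number of e-folds tends to $-1$.} By (\ref{fluid}), the same average of $(\rho_m+p_m)/H^4$ tends to zero. In this averaged sense the cancellation between $\Lambda$ and the zero-point terms spreads from the trace to the whole of $T^{\mu\nu}$ as the universe expands. The idea that a second law can drive a universe to de Sitter space appears in \cite{CCD}. Here the law is the ordinary one for the matter alone, and the finiteness of the horizon follows from the field equations.

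\section{WHAT REMAINS OPEN}

Our results do not solve the cosmological constant problem of the observed universe. With $H\sim10^{-33}$ eV and $|q|\sim1$, the relation $\Lambda=AqH^4$ makes the condensate scale $|\Lambda|^{1/4}$ of order $A^{1/4}\times10^{-33}$ eV. The theory (\ref{action}) controls $\Lambda$ by tying the scale of symmetry breaking to the curvature, and so it cannot also supply the electroweak scale today. A realistic version of the program of \cite{M2008} has to depart from at least one of our assumptions. The quantization prescription of \cite{Mlater} is one such departure, and our analysis does not test it.

Several questions remain within the present framework. Like \cite{M2008}, we have assumed that a fixed point with a fermion bilinear of dimension two exists. We have obtained bounds on solutions, but have not proved that general initial data have solutions for all time. Our no-hair result allows $H$ to drift ever more slowly between its bounds, and to show that it converges to $H_*$ one would need to know that the matter relaxes to the Euclidean vacuum. We have not treated anisotropic or inhomogeneous perturbations, for which $\alpha_g$ and the unitarity of fourth-order gravity matter. Lastly, fluctuations of $\sigma$ and of the metric should be included. They can generate an $(R^\alpha{}_\alpha)^2$ term, which leaves the de Sitter equations unchanged when its coefficient is constant but modifies the evolution. At one loop the conformal graviton contributes $a=87/20$ \cite{FT}, of the same sign as the matter, which suggests that it will add to the zero-point term that balances $\Lambda$.

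\end{document}
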